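\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fil}{Fil}
\begin{document}

\title{On Bogomolov's inequality for varieties with a ramified lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

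\begin{abstract}
Let $X$ be a smooth projective variety in characteristic $p$ which lifts to a discrete valuation ring of absolute ramification index $e$. We prove Bogomolov's inequality for all slope semistable sheaves on $X$ of rank $r\leq 1+\frac{p-1}{e}$. The case $e=1$ is due to Langer. We deduce Reider's theorem and Fujita's conjecture for every surface which lifts with $e\leq p-1$, for instance for the minimal resolution of any nodal complete intersection surface in odd characteristic. In rank two, the bound on $e$ cannot be improved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $\cO_K$ is a finite totally ramified extension of $W(k)$ with uniformizer $\pi$ and ramification index $e$. Let $X$ be a smooth projective variety over $k$ of dimension $n\geq 2$, with an ample divisor $H$. The discriminant of a coherent sheaf $V$ of rank $r$ on $X$ is
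\[\Delta(V)=\big(2r\,c_2(V)-(r-1)\,c_1(V)^2\big)\cdot H^{n-2}.\]

In characteristic zero, a torsion-free slope semistable sheaf satisfies Bogomolov's inequality $\Delta(V)\geq 0$, see \cite{Bog78}. In characteristic $p$ this fails already in rank two, on the surfaces of Raynaud \cite{Ray78}. Shepherd-Barron proved it in rank two for surfaces which are neither of general type nor quasi-elliptic of Kodaira dimension one \cite{SB91}. Langer proved it on every $X$ up to an error term \cite{Lan04}. Later he showed in \cite{Lan15} that it holds without error term in rank $r\leq p$ if $X$ lifts to $W_2(k)$. We refer to \cite{YZ26} for recent work on surfaces.

However, a variety which lifts to characteristic zero need not lift to $W_2(k)$. Simultaneous resolution of singularities generally requires a ramified base change \cite{Art74,LS14}, and it follows from \cite{Vak06} that for every $e\geq 2$ there are surfaces of general type which lift to $W(k)[p^{1/e}]$ but not to $W_2(k)$. This leaves the question of whether a ramified lifting also forces Bogomolov's inequality on the special fiber. Our main result says that it does, in a range of ranks governed by $e$.

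\begin{theorem}[Theorem \ref{thm.main}]\label{intro.main}
Assume that $X$ lifts to $\cO_K/\pi^{e+1}$ and that
\[2\leq r\leq 1+\frac{p-1}{e}.\]
Then $\Delta(V)\geq 0$ for every torsion-free sheaf $V$ of rank $r$ on $X$ which satisfies one of the following conditions:
\begin{itemize}
\item $V$ is slope semistable.
\item $V$ carries an integrable connection $\nabla$ such that $(V,\nabla)$ is slope semistable.
\end{itemize}
\end{theorem}

Here $\cO_K/\pi^{e+1}$ is the smallest quotient of $\cO_K$ in which $p\neq 0$. Neither $V$ nor $H$ is assumed to lift.

\begin{remark}
For $e=1$ the theorem is due to Langer \cite{Lan15}, with the same range $r\leq p$. To our knowledge it is new for every $e\geq 2$, even for bundles of rank two on surfaces which lift to all of $\cO_K$.
\end{remark}

\begin{remark}
Langer's proof runs the Higgs--de Rham flow of Lan, Sheng and Zuo \cite{LSZ19}. This flow alternates between the inverse Cartier transform of Ogus and Vologodsky \cite{OV07} and the graded object of a Simpson filtration \cite{Sim10}. We keep his way of concluding, namely that the flow multiplies $\Delta$ by $p^2$ while $\Delta$ stays bounded below.

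The difficulty is that without a lifting to $W_2(k)$ the two halves of the flow no longer fit together. The inverse Cartier transform is then defined on Higgs sheaves \emph{twisted} by the lifting obstruction $\ob(X)\in H^2(X,T_X)$, whereas the graded object of a filtered connection is untwisted.

We use the ramified lifting to realize $\ob(X)$ as the obstruction to extending a deformation of $X$ over $k[u]/u^e$. The gluing automorphisms of this deformation act on every connection by Taylor series, as long as one works modulo $u^p$. A lattice in $V[u]/u^p$ which is compatible with this action and stable under $u^e\nabla$ reduces modulo $u$ to a Higgs sheaf with exactly the required twist. The main point, Proposition \ref{prop.reduction}, is that precision $u^p$ suffices to find a lattice with semistable reduction when $e(r-1)\leq p-1$. The definition of these lattices is modeled on Breuil's filtered modules over ramified bases \cite{Bre00}, and the idea of modifying a lattice until its reduction is semistable goes back to Langton \cite{Lgt75}.
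\end{remark}

\subsection{Adjoint linear systems on surfaces}
For an ample divisor $A$ on a smooth projective surface $X$, Fujita's conjecture predicts that $K_X+mA$ is base point free for $m\geq 3$ and very ample for $m\geq 4$. Reider proved this in characteristic zero \cite{Rei88}. In characteristic $p$ it is false, and Gu, Zhang and Zhang showed in \cite{GZZ22} that no uniform bound on $m$ exists. Theorem \ref{intro.main} rules out counterexamples which lift with small ramification.

\begin{theorem}[Theorem \ref{thm.reider}]\label{intro.reider}
Let $X$ be a smooth projective surface which lifts to $\cO_K/\pi^{e+1}$, where $e\leq p-1$. Then Reider's theorem and Fujita's conjecture hold for $X$, with the same constants as in characteristic zero.
\end{theorem}

The case $e=2$ gives the following concrete class of examples.

\begin{corollary}[Corollary \ref{cor.nodal}]
Let $p\geq 3$. Let $Y$ be a projective surface with only ordinary double points which lifts to $W_2(k)$, for example a nodal complete intersection in projective space. Then the minimal resolution of $Y$ satisfies Bogomolov's inequality in rank $2\leq r\leq \frac{p+1}{2}$, as well as Reider's theorem and Fujita's conjecture.
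\end{corollary}

\begin{remark}
In rank two the bound in Theorem \ref{intro.main} reads $e\leq p-1$. An adaptation of Raynaud's construction, given in Proposition \ref{prop.sharp}, shows that it is optimal. We do not determine the optimal bound for $r\geq 3$, and we do not decide Fujita's conjecture for surfaces which only lift with $e\geq p$. For $e\geq 2$ we make no claim about untwisted Higgs sheaves.
\end{remark}

\subsection*{Outline}
In section 2 we attach infinitesimal automorphisms to a ramified lifting and let them act on connections. Section 3 treats twisted Higgs sheaves and their inverse Cartier transform. In section 4 we construct lattices with semistable reduction and prove Theorem \ref{intro.main}. Section 5 contains the applications to surfaces and the example in rank two.

\subsection*{Notations and conventions}
\begin{itemize}
\item Varieties are connected and liftings are flat. $F$ is the absolute Frobenius of $X$.
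\item $K_0(X)$ is the Grothendieck group of coherent sheaves. The rank, the degree $\deg=c_1\cdot H^{n-1}$, the slope $\mu=\deg/\rk$ and $\Delta$ depend only on the class in $K_0(X)$. The pullback $F^*$ preserves the rank, multiplies the degree by $p$ and multiplies $\Delta$ by $p^2$.
\item A \emph{connection} is a coherent sheaf $V$ with an integrable connection $\nabla$. It is \emph{semistable} if $V$ is torsion-free and $\mu(V')\leq\mu(V)$ for every nonzero $\nabla$-stable coherent subsheaf $V'$.
\item We fix a finite, totally ordered affine cover $(U_i)$ of $X$ such that each $U_i$ has \'etale coordinates $x_1,\dots,x_n$, with dual vector fields $\partial_1,\dots,\partial_n$. \v{C}ech cochains are indexed by increasing tuples.
\item $\exp(t)$ denotes the truncated exponential $\sum_{a<p}t^a/a!$.
\end{itemize}

\section{Infinitesimal automorphisms attached to a ramified lifting}
In sections 2--4 we assume that $e\leq p-1$ and that $X$ lifts to $\cO_K/\pi^{e+1}$.

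\subsection{The obstruction class}
Choose liftings $\widetilde{\cO}_i$ of $\cO_{U_i}$ to $W_2(k)$, and isomorphisms $\psi_{ij}\colon\widetilde{\cO}_j\to\widetilde{\cO}_i$ over $U_{ij}$ which reduce to the identity. Then
\begin{equation}\label{eq.ob}
\psi_{ij}\psi_{jl}\psi_{il}^{-1}=1+p\,o_{ijl}
\end{equation}
for a $2$-cocycle $o$ of vector fields. Its class $\ob(X)\in H^2(X,T_X)$ is the obstruction to lifting $X$ to $W_2(k)$. By changing the $\psi_{ij}$ we can replace $o$ with any cohomologous cocycle.

For an open subset $U\subseteq X$, let $\cG(U)$ be the group of $k[u]$-algebra automorphisms of $\cO_U[u]/u^p$ which reduce to the identity modulo $u$. The next lemma is the only place where the lifting is used.

\begin{lemma}\label{lem.obstruction}
There exist $\phi_{ij}\in\cG(U_{ij})$ and a $2$-cocycle $\xi$ of vector fields such that
\begin{equation}\label{eq.xi}
\phi_{ij}\phi_{jl}\phi_{il}^{-1}\equiv 1+u^e\xi_{ijl}\pmod{u^{e+1}}
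\end{equation}
and $[\xi]=c\cdot\ob(X)$ for some $c\in k^\times$.
\end{lemma}

\begin{proof}
Let $S=W(k)[u]/(p^2,pu,u^{e+1})$ and $J=(p,u^e)$. The ideal $J$ is killed by the maximal ideal of $S$ and has $k$-basis $p,u^e$. Sending $u$ to $\pi$ defines a map $S\to\cO_K/\pi^{e+1}$, which identifies $S/J=k[u]/u^e$ with $\cO_K/p$. So the given lifting restricts to a deformation $\mathcal{X}_0$ of $X$ over $S/J$. Write the obstruction to extending $\mathcal{X}_0$ over $S$ as
\[o_1\otimes p+o_2\otimes u^e\in H^2(X,T_X)\otimes_k J.\]

We apply functoriality of the obstruction to three quotients of $S$. The quotient $S/u=W_2(k)$ shows that $o_1=\ob(X)$. The quotient $S/p$ shows that $o_2$ is the obstruction to extending $\mathcal{X}_0$ over $k[u]/u^{e+1}$. Finally write $p=a\pi^e$ with $a\in\cO_K^\times$. Since $\mathcal{X}_0$ extends over $\cO_K/\pi^{e+1}$, we get $\bar a\,o_1+o_2=0$.

The deformation $\mathcal{X}_0$ is trivial over each $U_i$. It is therefore given by a cocycle of automorphisms of $\cO_{U_{ij}}[u]/u^e$. As $U_{ij}$ is smooth and affine, these lift to elements $\phi_{ij}\in\cG(U_{ij})$. Since $e+1\leq p$, formula \eqref{eq.xi} defines a cocycle $\xi$, and $\xi$ represents $o_2=-\bar a\ob(X)$.
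\end{proof}

We fix such $\phi_{ij}$ and $\xi$ until the end of section 4.

\subsection{Action on connections}
Let $(V,\nabla)$ be a connection and put $\cV=V[u]/u^p$. We extend $\nabla$ linearly in $u$, so that $\nabla_D$ acts on $\cV$ for every $k[u]$-linear derivation $D$ of $\cO_X[u]/u^p$. The following is a standard property of crystals. We prove it in the form we need.

\begin{lemma}\label{lem.taylor}
Each $\phi\in\cG(U)$ determines a $\phi$-semilinear automorphism $\tau(\phi)$ of $\cV|_U$. In any \'etale coordinates it is given by
\begin{equation}\label{eq.taylor}
\tau(\phi)=\sum_{|I|<p}\frac{(\phi(x)-x)^I}{I!}\,\nabla_\partial^I.
\end{equation}
Moreover, $\tau(\phi\phi')=\tau(\phi)\tau(\phi')$ and $\tau(\phi)\nabla_D=\nabla_{\phi D\phi^{-1}}\,\tau(\phi)$.
\end{lemma}

\begin{proof}
Let $\cD$ be the sheaf of crystalline differential operators on $X$, with its order filtration. Consider the subring
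\[\cD'=\bigoplus_{a=0}^{p-1}u^a\,\cD^{\leq a}\subseteq\cD[u]/u^p.\]
It acts on $\cV$. It also acts on $\cO_X[u]/u^p$, and this action is faithful, because an operator of order less than $p$ which kills all monomials $x^I$ with $|I|<p$ is zero.

The operator $T=\sum_{|I|<p}(\phi(x)-x)^I\partial^I/I!$ lies in $\cD'$. By the Leibniz rule it acts on $\cO_U[u]/u^p$ as a ring homomorphism. This homomorphism agrees with $\phi$ modulo $u$ and on the coordinates, so it equals $\phi$ by \'etaleness. Thus $T$ is the unique element of $\cD'$ acting as $\phi$. It follows that $T$ is independent of the coordinates and multiplicative in $\phi$, and that $Tf=\phi(f)T$ for every function $f$.

Let $D'=\phi D\phi^{-1}$. Since $D'\equiv D$ modulo $u$, the operator
\[TD-D'T=[T,D]+(D-D')T\]
lies in $\cD'$. It acts by zero on functions, so it is zero. We define $\tau(\phi)$ to be the action of $T$ on $\cV$.
\end{proof}

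\section{Twisted Higgs sheaves and the inverse Cartier transform}
This section supplies the half of the flow which goes from Higgs sheaves to connections.

\begin{definition}\label{def.higgs}
A \emph{$\xi$-twisted Higgs sheaf} $E$ consists of the following data:
\begin{itemize}
\item Coherent sheaves $E_i$ on $U_i$ with $\cO$-linear maps $\theta\colon T_{U_i}\to\mathcal{E}nd(E_i)$, such that the operators $\theta(D)$ commute and any product of $p$ of them is zero.
\item Isomorphisms $g_{ij}\colon E_j\to E_i$ over $U_{ij}$ which commute with $\theta$ and satisfy
\[g_{ij}g_{jl}=\exp(\theta(\xi_{ijl}))\,g_{il}.\]
\end{itemize}
\end{definition}

These objects form an abelian category. The nilpotence condition ensures that $\exp(\theta(D+D'))=\exp(\theta(D))\exp(\theta(D'))$. An object with $\theta=0$ is the same as a coherent sheaf on $X$.

Every $E$ has a finite filtration by subobjects with $\theta=0$ on the graded pieces, for example the one given by the images of the iterates of $\theta$. We define $[E]\in K_0(X)$ as the sum of the classes of the graded pieces. By the Schreier refinement theorem, $[E]$ is independent of the filtration and is additive in short exact sequences. In particular $E$ has a rank and a degree. We call $E$ \emph{semistable} if the $E_i$ are torsion-free and $\mu(E')\leq\mu(E)$ for every nonzero subobject $E'$.

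For $\xi=0$ the next statement is due to Ogus and Vologodsky \cite{OV07}. We follow the construction by exponential twisting of Lan, Sheng and Zuo \cite{LSZ15} and keep track of the obstruction cocycle.

\begin{proposition}\label{prop.cartier}
There is an exact functor $C^{-1}$ from $\xi$-twisted Higgs sheaves to connections on $X$ such that $[C^{-1}E]=F^*[E]$. If $E$ is semistable, then so is $C^{-1}E$.
\end{proposition}

\begin{proof}
Multiplying $\theta$ by $c$ identifies $\xi$-twisted Higgs sheaves with $c^{-1}\xi$-twisted ones. By Lemma \ref{lem.obstruction}, after changing the $\psi_{ij}$, we may therefore assume that $\xi$ is the cocycle $o$ of \eqref{eq.ob}.

Lift the coordinates of $U_i$ to $\widetilde{\cO}_i$. Let $F_i$ be the lifting of $F$ to $\widetilde{\cO}_i$ which extends the Frobenius of $W_2(k)$ and sends $x_a$ to $x_a^p$. Define sections $\zeta_i$ of $F^*T_X\otimes\Omega^1_X$ and $h_{ij}$ of $F^*T_X$ by
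\[\zeta_i=\frac{dF_i}{p}=\sum_a F^*\partial_a\otimes x_a^{p-1}dx_a,\qquad p\,h_{ij}=\psi_{ij}F_j\psi_{ij}^{-1}-F_i.\]
Let $\nabla^{\can}$ denote the canonical connection on a Frobenius pullback. As in \cite{DI87}, we have
\begin{equation}\label{eq.DI}
\zeta_j-\zeta_i=\nabla^{\can}h_{ij},\qquad h_{ij}+h_{jl}-h_{il}=-F^*o_{ijl}.
\end{equation}
The first identity is obtained by differentiating the definition of $h_{ij}$. The second holds because, for any lifting $F'$ of Frobenius and any vector field $D$,
\[(1+pD)F'(1+pD)^{-1}(f)=F'(f)-p\,D(f)^p.\]

Given $E$, put $\Theta=F^*\theta$ and
\[V_i=F^*E_i,\qquad \nabla_i=\nabla^{\can}+\Theta(\zeta_i),\qquad G_{ij}=\exp(\Theta(h_{ij}))\circ F^*g_{ij}.\]
In coordinates, $\nabla_{i,\partial_a}=\nabla^{\can}_{\partial_a}+x_a^{p-1}\Theta_a$, where the operators $\Theta_a=F^*\theta(\partial_a)$ commute with each other and with $\nabla^{\can}$. So $\nabla_i$ is integrable. Since any product of $p$ of the $\Theta_a$ vanishes, we have
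\[\nabla^{\can}\circ\exp(\Theta(h))=\exp(\Theta(h))\circ\big(\nabla^{\can}+\Theta(\nabla^{\can}h)\big).\]
Together with the first identity in \eqref{eq.DI}, this shows that $G_{ij}$ is horizontal. The second identity gives
\[G_{ij}G_{jl}=\exp\big(\Theta(h_{ij}+h_{jl}-h_{il}+F^*o_{ijl})\big)\,G_{il}=G_{il}.\]
Hence the $(V_i,\nabla_i)$ glue to a connection $C^{-1}E$ on $X$.

As $F$ is flat, $C^{-1}$ is exact and preserves torsion-freeness. When $\theta=0$, the underlying sheaf of $C^{-1}E$ is $F^*E$. So $[C^{-1}E]=F^*[E]$ for every $E$.

For the last assertion it suffices to show that every $\nabla$-stable coherent subsheaf $V'\subseteq C^{-1}E$ comes from a subobject of $E$. By Jacobson's formula,
\[(\nabla^{\can}_{\partial_a}+x_a^{p-1}\Theta_a)^p=(x_a^{p-1}\Theta_a)^p+\partial_a^{p-1}(x_a^{p-1})\,\Theta_a=-\Theta_a.\]
So $V'|_{U_i}$ is stable under $\Theta$, and hence under $\nabla^{\can}$. By Cartier descent \cite[Theorem 5.1]{Kat70} it equals $F^*E_i'$ for a subsheaf $E'_i\subseteq E_i$. The automorphism $\exp(\Theta(h_{ij}))$ preserves $F^*E_i'$, so $F^*g_{ij}$ carries $F^*E_j'$ onto $F^*E_i'$. Since $F$ is faithfully flat, the $E_i'$ are stable under $\theta$ and compatible with the $g_{ij}$. They form a subobject $E'$ with $V'=C^{-1}E'$.
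\end{proof}

\section{Lattices in truncated connections and Bogomolov's inequality}
We now construct the other half of the flow. Let $(V,\nabla)$ be a torsion-free connection of rank $r\geq 1$, and put $\cV=V[u]/u^p$ as before.

\subsection{Lattices}
\begin{definition}
A \emph{lattice} is a family $M=(M_i)$ of coherent $\cO_{U_i}[u]/u^p$-submodules $M_i\subseteq\cV|_{U_i}$ such that
\begin{itemize}
\item $u^e\nabla_D(M_i)\subseteq M_i$ for every local vector field $D$;
\item $\tau(\phi_{ij})(M_j)=M_i$ over $U_{ij}$.
\end{itemize}
We impose no condition on the rank of $M_i$.
\end{definition}

Each $u^a\cV$ is a lattice. If $M$ and $N$ are lattices, then so are $M+N$, $M\cap N$, $uM$ and $u^{-1}M=\{v\in\cV: uv\in M\}$. The same holds for the saturation $M^{\mathrm{sat}}$, which consists of the sections of $\cV|_{U_i}$ whose germ at the generic point lies in $M_i$.

The automorphisms $\tau(\phi_{ij})$ need not satisfy the cocycle condition. Their failure to do so produces the twist that we need.

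\begin{lemma}\label{lem.quotient}
Let $M'\subseteq M$ be lattices with $uM\subseteq M'$. Then $M/M'$ is a $\xi$-twisted Higgs sheaf, with $\theta(D)$ induced by $u^e\nabla_D$ and $g_{ij}$ induced by $\tau(\phi_{ij})$.
\end{lemma}

\begin{proof}
The commutators
\[[u^e\nabla_D,f]=u^eD(f),\qquad [u^e\nabla_D,u^e\nabla_{D'}]=u^e\cdot u^e\nabla_{[D,D']}\]
send $M_i$ into $uM_i$. So the $\theta(D)$ are $\cO$-linear and commute. A product of $p$ of them vanishes because $u^{ep}=0$.

As $\phi_{ij}$ is the identity modulo $u$, the map $g_{ij}$ is $\cO$-linear. For the same reason $\phi_{ij}D\phi_{ij}^{-1}\equiv D$ modulo $u$, so $g_{ij}$ commutes with $\theta$ by Lemma \ref{lem.taylor}.

Let $\chi=\phi_{ij}\phi_{jl}\phi_{il}^{-1}$. By \eqref{eq.xi} we can write $\chi(x_a)-x_a=u^eb_a$ with $b_a\equiv\xi_{ijl}(x_a)$ modulo $u$. Lemma \ref{lem.taylor} then gives
\[\tau(\phi_{ij})\tau(\phi_{jl})\tau(\phi_{il})^{-1}=\tau(\chi)=\sum_{|I|<p}\frac{b^I}{I!}\,(u^e\nabla_\partial)^I.\]
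On $M_i/M_i'$ the right hand side induces $\exp(\theta(\xi_{ijl}))$.
\end{proof}

\begin{construction}[The class of a lattice]\label{con.class}
Given a lattice $M$, choose a finite chain of lattices from $0$ to $M$ whose successive quotients are killed by $u$. Let $[M]\in K_0(X)$ be the sum of the classes of these quotients. By the Zassenhaus lemma, two chains have refinements whose quotients are isomorphic up to order. The isomorphisms are induced by inclusions of lattices, so they are isomorphisms of twisted Higgs sheaves. Hence $[M]$ is independent of the chain.

One such chain is formed by the lattices $M\cap u^a\cV$. On $u^a\cV/u^{a+1}\cV=V$, the operators $u^e\nabla_D$ vanish and the $\tau(\phi_{ij})$ act as the identity. Therefore
\[\Fil_aM=(M\cap u^a\cV)/(M\cap u^{a+1}\cV),\qquad 0\leq a\leq p-1,\]
is an ordinary coherent subsheaf of $V$, and
\begin{equation}\label{eq.class}
[M]=\sum_{a=0}^{p-1}[\Fil_aM].
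\end{equation}
Since $M$ is stable under $u$ and $u^e\nabla$, we have
\begin{equation}\label{eq.transversal}
\Fil_aM\subseteq\Fil_{a+1}M,\qquad \nabla_D(\Fil_aM)\subseteq\Fil_{a+e}M,
\end{equation}
whenever the indices are at most $p-1$.
\end{construction}

\begin{lemma}\label{lem.additive}
Let $M$ and $N$ be lattices.
\begin{enumerate}
\item $[M+N]+[M\cap N]=[M]+[N]$.
\item If $u^{p-1}\cV\subseteq N$, then $[N]=[uN]+[V]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $M$ turns a chain from $M\cap N$ to $N$ into a chain from $M$ to $M+N$ with isomorphic quotients. This proves (1). The kernel of $u$ on $\cV$ is $u^{p-1}\cV$, whose class is $[V]$. So multiplication by $u$ turns a chain from $u^{p-1}\cV$ to $N$ into a chain from $0$ to $uN$ with isomorphic quotients. This proves (2).
\end{proof}

\subsection{Semistable reduction}
The bound on the rank enters through the following proposition.

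\begin{proposition}\label{prop.reduction}
Assume that $(V,\nabla)$ is semistable and that $e(r-1)\leq p-1$. Then there is a lattice $M$ such that $E=M/uM$ is a semistable $\xi$-twisted Higgs sheaf with $[E]=[V]$.
\end{proposition}

\begin{proof}
Consider the homomorphism
\[\delta\colon K_0(X)\to\tfrac1r\mathbb{Z},\qquad \delta=\deg-\mu(V)\rk.\]
We have $\delta(V)=0$, and $\delta\leq 0$ on $\nabla$-stable subsheaves of $V$. The slopes of nonzero subsheaves of $V$ are bounded above. So by \eqref{eq.class}, $\delta(M)$ is bounded above as $M$ runs over all lattices, and it attains its maximum. Among the lattices which maximize $\delta$, choose one that is maximal for inclusion, and call it $M$. This is possible because each $\cV|_{U_i}$ is noetherian.

\medskip
\noindent\emph{Step 1: $M$ is saturated.}
The class $[M^{\mathrm{sat}}]-[M]$ is a sum of classes of torsion sheaves. Hence $\delta(M^{\mathrm{sat}})\geq\delta(M)$, and $M^{\mathrm{sat}}=M$ by the choice of $M$.

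\medskip
\noindent\emph{Step 2: $\delta(\Fil_mM)\leq 0$ for some $0\leq m\leq p-1$.}
As $e(r-1)\leq p-1$, we may consider the $r$ subsheaves
\[\Fil_0M\subseteq\Fil_eM\subseteq\dots\subseteq\Fil_{(r-1)e}M\]
of $V$. If one of them has rank $0$ or $r$, then it satisfies $\delta\leq 0$. Otherwise their ranks take at most $r-1$ values, so $\Fil_mM$ and $\Fil_{m+e}M$ have the same rank for some $m$. By \eqref{eq.transversal}, the generic stalk of $\Fil_mM$ is then stable under $\nabla$. So is its saturation $V'$ in $V$, and $\delta(\Fil_mM)\leq\delta(V')\leq 0$.

\medskip
\noindent\emph{Step 3: $u^{p-1}\cV\subseteq M$.}
Take $m$ as in Step 2 and put $N=u^{-1}M\cap u^m\cV$. Then
\[u^{p-1}\cV\subseteq N,\qquad uN=M\cap u^{m+1}\cV,\qquad M\cap N=M\cap u^m\cV.\]
By Lemma \ref{lem.additive},
\[[M+N]=[M]+[V]+[M\cap u^{m+1}\cV]-[M\cap u^m\cV]=[M]+[V]-[\Fil_mM].\]
Thus $\delta(M+N)\geq\delta(M)$. The choice of $M$ forces $N\subseteq M$, which gives the claim.

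\medskip
\noindent\emph{Step 4: conclusion.}
By Lemma \ref{lem.quotient}, $E=M/uM$ is a $\xi$-twisted Higgs sheaf. By Step 3 and Lemma \ref{lem.additive}(2), $[E]=[V]$.

To see that $E$ is torsion-free, let $s,w$ be local sections of $M_i$ with $fs=uw$ for a nonzero function $f$ on $X$. Since $V$ is torsion-free, $s=us'$ for a section $s'$ of $\cV$. Then $fs'-w$ is killed by $u$, so it lies in $u^{p-1}\cV\subseteq M_i$. Hence $fs'\in M_i$, and $s'\in M_i$ by Step 1. So $s\in uM_i$.

Finally let $E'\subseteq E$ be a subobject. Its preimage $M'\subseteq M$ is a lattice, and
\[\delta(M')=\delta(M)-\delta(E/E')=\delta(M)+\delta(E').\]
As $\delta(M)$ is maximal, $\delta(E')\leq 0$. So $E$ is semistable.
\end{proof}

\subsection{Bogomolov's inequality}
We can now state the main theorem.

\begin{theorem}\label{thm.main}
Assume that $X$ lifts to $\cO_K/\pi^{e+1}$ and that $2\leq r\leq 1+\frac{p-1}{e}$. Then $\Delta(V)\geq 0$ for every semistable connection $(V,\nabla)$ of rank $r$, and for every torsion-free slope semistable sheaf $V$ of rank $r$.
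\end{theorem}

The inequalities on $r$ imply the standing assumption $e\leq p-1$. The proof needs one more ingredient, which holds without any lifting and is used in the same way in \cite{Lan15}.

\begin{lemma}\label{lem.bounded}
The discriminants of the semistable connections of a fixed rank $r$ on $X$ are bounded below.
\end{lemma}

\begin{proof}
Let $(V,\nabla)$ be such a connection, and let $0=V_0\subset\dots\subset V_s=V$ be the Harder--Narasimhan filtration of the sheaf $V$. Let $G_i=V_i/V_{i-1}$ have rank $r_i$ and slope $\mu_i$. For $0<i<s$ the subsheaf $V_i$ has slope larger than $\mu(V)$, so it is not stable under $\nabla$. Hence the $\cO$-linear map $V_i\to (V/V_i)\otimes\Omega_X^1$ induced by $\nabla$ is nonzero.

Choose $a\geq 0$ such that $T_X(aH)$ is globally generated. Then $\Omega^1_X$ is a subbundle of a sum of copies of $\cO_X(aH)$, so there is a nonzero map $V_i\to(V/V_i)(aH)$. This gives $\mu_i-\mu_{i+1}\leq aH^n$.

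By \cite[Theorem 3.3]{Lan04}, there is a constant $\beta\geq 0$, depending only on $X$, $H$ and $r$, such that $\Delta(G)\geq-\beta$ for every torsion-free slope semistable sheaf $G$ of rank at most $r$. Using the Hodge index theorem, we obtain
\begin{align*}
\frac{\Delta(V)}{r}&=\sum_i\frac{\Delta(G_i)}{r_i}-\frac1r\sum_{i<j}r_ir_j\Big(\frac{c_1(G_i)}{r_i}-\frac{c_1(G_j)}{r_j}\Big)^2\cdot H^{n-2}\\
&\geq -r\beta-\frac1r\sum_{i<j}r_ir_j\frac{(\mu_i-\mu_j)^2}{H^n}.
\end{align*}
The lemma follows, as $0\leq\mu_i-\mu_j\leq(r-1)aH^n$ for $i<j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $(V,\nabla)$ be a semistable connection of rank $r$. Proposition \ref{prop.reduction} gives a semistable $\xi$-twisted Higgs sheaf $E$ with $[E]=[V]$. By Proposition \ref{prop.cartier}, $C^{-1}E$ is a semistable connection of rank $r$ with discriminant $p^2\Delta(V)$. Iterating, we find semistable connections of rank $r$ with discriminant $p^{2t}\Delta(V)$ for all $t\geq 0$. Lemma \ref{lem.bounded} now forces $\Delta(V)\geq 0$.

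A torsion-free slope semistable sheaf $V$ is a semistable $\xi$-twisted Higgs sheaf with $\theta=0$. Applying the first case to $C^{-1}V$ gives $p^2\Delta(V)\geq 0$.
\end{proof}

\section{Applications: adjoint linear systems on surfaces}

\subsection{Reider's theorem and Fujita's conjecture}
Once Bogomolov's inequality is available in rank two, Reider's method \cite{Rei88} works in any characteristic. We recall the argument.

\begin{theorem}\label{thm.reider}
Let $X$ be a smooth projective surface which lifts to $\cO_K/\pi^{e+1}$, where $e\leq p-1$.
\begin{enumerate}
\item Let $Z\subset X$ be a subscheme of length $d\in\{1,2\}$, and let $L$ be a nef divisor with $L^2>4d$. Suppose that $H^0(X,\cO_X(K_X+L))\to H^0(Z,\cO_Z(K_X+L))$ is not surjective. Then there is an effective divisor $D$ meeting $Z$ such that
\[L\cdot D-d\leq D^2<\tfrac12\,L\cdot D.\]
\item If $A$ is ample, then $K_X+mA$ is base point free for $m\geq 3$ and very ample for $m\geq 4$.
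\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we may shrink $Z$ and assume that the restriction map is surjective for every proper subscheme of $Z$. Then $Z$ has the Cayley--Bacharach property with respect to $K_X+L$. Serre's construction \cite[Theorem 5.1.1]{HL10}, which uses only Serre duality, gives an extension
\[0\to\cO_X\to V\to\mathcal{I}_Z(L)\to 0\]
with $V$ locally free. We have $\Delta(V)=4d-L^2<0$. By Theorem \ref{thm.main}, there is a saturated subsheaf $\cO_X(B)\subset V$ with $(2B-L)\cdot H>0$.

Computing $c_2(V)$ from this subsheaf gives $B\cdot(L-B)\leq d$. Equivalently, $(2B-L)^2\geq L^2-4d>0$. So $2B-L$ lies in the positive cone, and $(2B-L)\cdot L>0$. In particular $B\cdot L>0$, so the map $\cO_X(B)\to\mathcal{I}_Z(L)$ is nonzero. Thus $B\sim L-D$ for an effective divisor $D$ containing $Z$, and our inequalities become
\[L\cdot D-d\leq D^2,\qquad 2L\cdot D<L^2.\]
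If $L\cdot D>0$, the Hodge index theorem gives $D^2\leq(L\cdot D)^2/L^2<\frac12L\cdot D$. If $L\cdot D=0$, it gives $D^2<0$. This proves (1).

The conclusion of (1) implies $L\cdot D<2d$. For $L=mA$ we have $L^2\geq m^2$ and $L\cdot D\geq m$. So $D$ cannot exist when $d=1$ and $m\geq 3$, or when $d=2$ and $m\geq 4$. This proves (2).
\end{proof}

\begin{corollary}\label{cor.nodal}
Let $p\geq 3$, and let $Y$ be a projective surface over $k$ whose singularities are ordinary double points. Assume that $Y$ lifts to $W_2(k)$. Then the minimal resolution $X$ of $Y$ satisfies the conclusions of Theorem \ref{thm.reider}, and those of Theorem \ref{thm.main} for $2\leq r\leq\frac{p+1}{2}$.
\end{corollary}

\begin{proof}
Take $\cO_K=W(k)[\sqrt p]$. It suffices to lift $X$ to the $W_2(k)$-algebra $R=\cO_K/\pi^3$, and for this we use simultaneous resolution as in \cite{Art74}.

\'Etale locally at a node, the given lifting of $Y$ has the form $xy=z^2-a$ with $a\in pW_2(k)$, see \cite[Expos\'e XV, 1.3]{SGA7}. Since $k$ is algebraically closed, the image of $a$ in $R$ is $b^2$ for some $b\in\pi R$.

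Over $\mathbb{Z}[\frac12][t]$, the blow-up of $xy=z^2-t^2$ along the ideal $(x,z-t)$ is smooth. It is an isomorphism away from $x=y=z=t=0$, and its fiber at $t=0$ is the minimal resolution of the node. Pull it back along $t\mapsto b$. Do this at each node, and glue the results to the smooth locus of the lifting of $Y$ over $R$. We obtain an algebraic space which is flat over $R$ with special fiber $X$. It is a nilpotent thickening of a scheme, hence a scheme.
\end{proof}

\subsection{Remark on the bound when \texorpdfstring{$r=2$}{r=2}}
The following example is included only to show that the condition $e\leq p-1$ cannot be dropped from Theorem \ref{thm.main}. It follows Raynaud's idea \cite{Ray78} of taking a cyclic cover branched along an inseparable multisection.

\begin{proposition}\label{prop.sharp}
If $e\geq p$, there is a smooth projective surface over $\cO_K$ whose special fiber carries a bundle of rank two with $\Delta<0$ which is slope stable for some polarization.
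\end{proposition}

\begin{proof}
Put $m=2p+1$. Let $\mathcal{C}\subset\mathbb{P}^2_{\cO_K}$ be the Fermat curve of degree $m$, with special fiber $C$. Let $g\colon\Sigma\to\mathcal{C}$ be as in Lemma \ref{lem.inseparable} below, and let $\Gamma$ be its graph in $\mathcal{Y}=\Sigma\times_{\cO_K}\mathcal{C}$. Write $Y$ for the special fiber of $\mathcal{Y}$.

We first extract an $m$-th root of $\Gamma$, using the covering trick of \cite{BG71}. Choose a line bundle $\mathcal{A}$ on $\mathcal{Y}$ such that $\mathcal{A}^m(-\Gamma)|_Y$ is very ample and has no $H^1$. Lift three general sections of it to $\mathcal{Y}$. Their divisors and $\Gamma$ have simple normal crossings, and they define a morphism $\mathcal{Y}\to\mathbb{P}^2_{\cO_K}$. Pull back the $m$-th power map of $\mathbb{P}^2_{\cO_K}$ along this morphism. On the resulting cover $\cO(\Gamma)$ is an $m$-th power, so we can take the cyclic cover of degree $m$ branched along $\Gamma$. Let $\mathcal{X}$ be a connected component of it.

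Locally we have extracted $m$-th roots of functions, and those which vanish at a given point are part of a coordinate system. As $p\nmid m$, the scheme $\mathcal{X}$ is smooth and projective over $\cO_K$. Its special fiber $X$ is finite and generically \'etale over $Y$, and $\Gamma$ pulls back to $m\Gamma'$ for an effective divisor $\Gamma'$ on $X$.

On $C$, let $D_a=\{x_a=0\}$, $P=2D_2-D_0$ and $t=x_1/x_0$. Then $\deg P=m$ and
\[\operatorname{div}(dt)=(m-1)D_2-2D_0\geq pP.\]
The divisor $L=P+\Gamma'$ on $X$ is ample. Indeed, $mL$ is the pullback of $m\,\mathrm{pr}_2^*P+\mathrm{diag}$ under a finite map $X\to C\times C$. The latter divisor has degree $m^2-m(m-3)>0$ on the diagonal and positive degree on every other curve. It is linearly equivalent to an effective divisor, so it is ample by the Nakai criterion.

Next we show that, locally on $X$, we have $dt=\ell^p\,dq'$ with $\ell$ an equation of $L$ and $q'$ a regular function. If $a$ is a local equation of $P$ on $C$, then $a^{-p}dt$ is regular and killed by the Cartier operator. So locally $dt=a^pdq$ with $q$ regular, and this settles the claim away from $\Gamma'$. Near $\Gamma'$, let $z$ be a local equation of $\Gamma'$. As $g_k$ has zero differential, $g_k^*q=b^p$ for a regular function $b$ on an open subset of $\Sigma_k$. The function $q-b^p$ vanishes on $\Gamma_k$, so it is divisible by $z^m$ on $X$. Hence
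\[dt=(az)^p\,d\big((q-b^p)/z^p\big),\]
as claimed.

So $dt$ defines a nonzero section of $(F_*\cO_X/\cO_X)(-L)$. Since $H^0(X,\cO_X(-pL))=0$, we obtain a nonsplit extension
\[0\to\cO_X\to V\to\cO_X(L)\to 0,\qquad \Delta(V)=-L^2<0.\]
A well-known argument of Mumford shows that $V$ is stable with respect to $L$. Suppose that $\cO_X(B)\subset V$ is saturated with $2B\cdot L\geq L^2$. Then it maps nontrivially to $\cO_X(L)$, so $B\sim L-D$ with $D$ effective and $2L\cdot D\leq L^2$. Moreover $D\neq 0$, because the extension does not split. From $B\cdot D\leq c_2(V)=0$ we get $D^2\geq L\cdot D>0$. The Hodge index theorem then gives $L\cdot D\geq L^2$, a contradiction.
\end{proof}

It remains to construct the map of curves used above. Liftings of inseparable maps of curves over algebraically closed valued fields are studied in \cite{BT17}. Here we need to control the base ring.

\begin{lemma}\label{lem.inseparable}
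Assume that $e\geq p$. Let $\mathcal{C}\subset\mathbb{P}^2_{\cO_K}$ be defined by $G=x_0^m+x_1^m+x_2^m$, where $m=2p+1$. Then there is a connected smooth projective curve $\Sigma$ over $\cO_K$ with a morphism $g\colon\Sigma\to\mathcal{C}$ whose reduction $g_k$ is finite and has zero differential.
\end{lemma}

\begin{proof}
Take variables $y_0,y_1,y_2$ of weight $1$, variables $v_0,v_1,v_2$ of weight $p$, and a variable $w$ of weight $m$. Write $y^p=(y_0^p,y_1^p,y_2^p)$, and define polynomials $Q$ and $R$ over $\cO_K$ by
\[G(y^p)=G(y)^p+pQ(y),\qquad G(y^p+\pi^pv)=G(y^p)+\pi^pR(y,v).\]
Then $R\equiv m\sum_a y_a^{p(m-1)}v_a$ modulo $\pi$. Since $p/\pi^p\in\cO_K$, the equations
\[G(y)=\pi w,\qquad w^p+\frac{p}{\pi^p}\,Q(y)+R(y,v)=0\]
define a closed subscheme $Z$ of the corresponding weighted projective space over $\cO_K$. On $Z$ we have $G(y^p+\pi^pv)=0$.

At a point of $Z_k$ with $y\neq 0$, the first equation has nonzero gradient in $y$ and does not involve $v$, while the second has nonzero gradient in $v$. So $Z$ is smooth of relative dimension $4$ there. The locus $Z_k\cap\{y=0\}$ has dimension $2$. By Bertini's theorem, three general hypersurfaces of sufficiently divisible degree cut $Z_k$ in a nonempty smooth curve which misses $\{y=0\}$.

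Lift their equations to $\cO_K$, and let $\Sigma$ be a connected component of their intersection with $Z$. It is projective over $\cO_K$. By the Jacobian criterion it is smooth along its special fiber, hence smooth. The sections $y_a^p+\pi^pv_a$ have no common zero on $\Sigma_k$, so they define a morphism $g\colon\Sigma\to\mathcal{C}$. Its reduction is the finite map $[y_0:y_1:y_2]$ followed by the $p$-th power map on coordinates.
\end{proof}

\end{document}
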